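\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\pmcg}{PMCG}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Mapping class groups of stable graphs have automatic continuity}
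\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mapping class group of every stable locally finite graph has the automatic continuity property. For an arbitrary locally finite graph, the property holds exactly when it holds for the homeomorphism group of the end space and the orbit space of the ends accumulated by loops is locally connected.
\end{abstract}

\maketitle

\section{Introduction}

A Polish group \(G\) has the \emph{automatic continuity property} if all homomorphisms from \(G\) to separable topological groups are continuous. Such a group has only one Polish group topology, but the property says considerably more. For instance, it forces every subgroup of countable index to be open.

The simplest Polish group without the property is \((\Z/2)^\N\), on which the limit along a nonprincipal ultrafilter is a discontinuous homomorphism to \(\Z/2\). The best-known group with the property is the group \(S_\infty\) of permutations of \(\N\) \cite{KR}. The first example is the model for our negative results, and the second is the source of our positive ones.

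In what follows, a \emph{graph} is a connected, locally finite, 1-dimensional CW complex. The \emph{mapping class group} \(\mcg(\Gamma)\) of a graph \(\Gamma\) consists of its proper homotopy equivalences, taken up to proper homotopy. Algom-Kfir and Bestvina \cite{AB} introduced these Polish groups as the big analogues of \(\Out(F_n)\). Let \(E\) be the space of ends of \(\Gamma\), let \(E_\ell\subseteq E\) be the closed set of ends accumulated by loops, and let \(\Homeo(E,E_\ell)\) be the group of homeomorphisms of \(E\) preserving \(E_\ell\). Following \cite{BDR}, a clopen neighborhood \(U\subseteq E\) of an end \(x\) is \emph{stable} if for each clopen neighborhood \(U'\subseteq U\) of \(x\) there is a homeomorphism \((U,U\cap E_\ell)\to(U',U'\cap E_\ell)\) fixing \(x\). The graph is \emph{stable} if every end has a stable neighborhood. All graphs with finitely many ends are stable. So are all graphs for which \(E\) is countable or a Cantor set and \(E_\ell\) is empty or equal to \(E\).

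\begin{theorem}\label{thm:stable}
If \(\Gamma\) is a stable graph, then \(\mcg(\Gamma)\) has the automatic continuity property.
\end{theorem}

Ghaswala, Iyer, Lyman, and Vlamis \cite{GILV} recently proved that \(\mcg(\Gamma)\) has a unique Polish group topology when the rank of \(\pi_1(\Gamma)\) is not one, and they pointed out that automatic continuity was open for all but a few graphs. For a tree, \(\mcg(\Gamma)\) is \(\Homeo(E)\). This group has the property when \(E\) is a Cantor set, by Rosendal--Solecki \cite{RS}, and more generally when the tree is stable, by Bestvina--Domat--Rafi \cite{BDR}. To our knowledge, the property had not been established for any graph of infinite rank.

The analogue of Theorem~\ref{thm:stable} for surfaces is false. Following work of Mann \cite{Mann}, Domat \cite{Domat}, and Dickmann \cite{Dickmann}, it was shown in \cite{BDR} that the mapping class group of a stable orientable surface has the automatic continuity property only when each end satisfies a restrictive telescoping condition. In particular, the property fails for every orientable infinite-type surface with finitely many ends and no boundary.

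Theorem~\ref{thm:stable} is a special case of the following criterion, which applies to all graphs.

\begin{theorem}\label{thm:main}
Let \(\Gamma\) be a graph. Then \(\mcg(\Gamma)\) has the automatic continuity property if and only if
\begin{enumerate}[(i)]
\item \(\Homeo(E,E_\ell)\) has the automatic continuity property, and
\item the orbit space \(E_\ell/\Homeo(E,E_\ell)\) is locally connected.
\end{enumerate}
\end{theorem}

The orbit space carries the quotient topology and is usually not Hausdorff. For an example in which (ii) fails, take \(E=\omega^\omega+1\) and \(E_\ell=\{\omega^n:n\geq1\}\cup\{\omega^\omega\}\). The points of \(E_\ell\) have distinct Cantor--Bendixson ranks in \(E\), so the orbit space is a convergent sequence. Condition (i) is a question about Stone spaces. It holds for stable graphs by \cite{BDR}, and we do not decide it for the others.

The main step concerns the closure \(N(\Gamma)\) of the subgroup of compactly supported mapping classes. Call a sequence in a topological group \emph{null} if it converges to the identity. We show that the null sequences in \(N(\Gamma)\) all come from \(S_\infty\).

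\begin{theorem}\label{thm:factor}
Let \(\Gamma\) be a graph of infinite rank, and let \((g_i)\) be a null sequence in \(N(\Gamma)\). There exist continuous homomorphisms \(\rho_1,\dots,\rho_8\colon S_\infty\to N(\Gamma)\) and null sequences \((\sigma_{i,1}),\dots,(\sigma_{i,8})\) in \(S_\infty\) such that
\[
g_i=\rho_1(\sigma_{i,1})\cdots\rho_8(\sigma_{i,8})\qquad\text{for every } i.
\]
\end{theorem}

Consequently \(N(\Gamma)\) has the automatic continuity property for every graph, stable or not. In infinite rank, the proof also shows that each element of \(N(\Gamma)\) is a product of four commutators. For an infinite-type surface, by contrast, the corresponding group is never perfect and admits discontinuous homomorphisms to \(\Q\) \cite{Domat}. We also obtain a complete answer for the \emph{pure mapping class group} \(\pmcg(\Gamma)\), the kernel of the action on \(E\).

\begin{corollary}\label{cor:pure}
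Let \(\Gamma\) be a graph. Then \(\pmcg(\Gamma)\) has the automatic continuity property if and only if \(E_\ell\) is finite.
\end{corollary}

Two steps in the proof of Theorem~\ref{thm:factor} adapt familiar devices. One is fragmentation into elements supported in disjoint shells, as in \cite{RS,Mann,BDR}, and the other is Anderson's commutator trick \cite{Anderson}. The step that is particular to graphs uses spare loops to express a mapping class in terms of the stabilizers of two maximal trees. It is related to the way Domat--Hoganson--Kwak \cite{DHK1} handle word maps in proving coarse boundedness. We also make essential use of their flux homomorphisms \cite{DHK1,DHK2}.

The paper is arranged as follows. Section~\ref{sec:null} collects general lemmas on Polish groups. In Section~\ref{sec:graphs} we describe mapping classes combinatorially and identify \(\mcg(\Gamma)/N(\Gamma)\). Theorem~\ref{thm:factor} is proved in Section~\ref{sec:compact}, and the remaining results are proved in Section~\ref{sec:ends}.

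\section{Null sequences}\label{sec:null}

All topological groups are Hausdorff. A homomorphism defined on a metrizable group is continuous exactly when it takes null sequences to null sequences. Likewise, a subgroup of a metrizable group is open exactly when it contains a tail of each null sequence. We will combine these observations with three facts about \(S_\infty\).

\begin{theorem}\label{thm:sym}
\leavevmode
\begin{enumerate}[(i)]
\item \(S_\infty\) has the automatic continuity property \cite{KR}.
\item Every subgroup of \(S_\infty\) of index less than \(2^{\aleph_0}\) is open \cite{DNT}.
\item Every action of \(S_\infty\) by isometries on a metric space has bounded orbits \cite{Bergman,Cornulier}. \qed
\end{enumerate}
\end{theorem}

Our first lemma allows us to treat a normal subgroup and its quotient separately. The argument is a standard one for comparing two group topologies.

\begin{lemma}\label{lem:extension}
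Let \(N\) be a closed normal subgroup of a Polish group \(G\). If \(G\) has the automatic continuity property, then so does \(G/N\). If both \(N\) and \(G/N\) have the property, then so does \(G\).
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, let \(\varphi\colon G\to K\) be a homomorphism to a separable group. By Guran's theorem, \(K\) embeds in a product of second countable groups \cite[Section~3.4]{AT}, so we may assume that \(K\) is second countable. Let \(\tau\) be the topology on \(G\) induced by \(g\mapsto(g,\varphi(g))\in G\times K\). It is a second countable group topology refining the given one.

Let \((g_i)\) be null in \(G\). The identity map \(G/N\to(G,\tau)/N\) is continuous by hypothesis, so there are \(n_i\in N\) such that \((g_in_i)\) is \(\tau\)-null. Then \((n_i)\) is null in \(N\), and hence \((\varphi(n_i))\) is null. Therefore \(\varphi(g_i)=\varphi(g_in_i)\varphi(n_i)^{-1}\to1\).
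\end{proof}

The next lemma is the only obstruction to automatic continuity that we need.

\begin{lemma}\label{lem:mod2}
Let \(G\) be a Polish group with the automatic continuity property, and let \(G'\) be an open subgroup. Every homomorphism \(\psi\) from \(G'\) to a vector space over \(\Z/2\) has open kernel.
\end{lemma}

\begin{proof}
Otherwise there is a null sequence \((g_i)\) in \(G'\) with \(\psi(g_i)\neq0\) for all \(i\). After passing to a subsequence, the vectors \(\psi(g_i)\) are either all equal or linearly independent. Some linear functional \(\lambda\) then takes the value \(1\) on all of them. The kernel of \(\lambda\psi\) has countable index in \(G\) and is not open. The action of \(G\) on its cosets is therefore a discontinuous homomorphism to a separable group, which is a contradiction.
\end{proof}

Finally, we need a criterion for semidirect products. The category argument in its proof is that of Kechris and Rosendal \cite[Section~3]{KR}.

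\begin{lemma}\label{lem:semidirect}
Let a Polish group \(H\) act continuously by automorphisms on an abelian Polish group \(M\), and let \(\cU\) be a countable neighborhood basis of the identity in \(H\) consisting of open subgroups. Suppose that for each \(U\in\cU\) there is an open subgroup \(M_U\leq M\) such that \(UW\cap W'\neq\varnothing\) whenever \(W\) and \(W'\) are nonempty open subsets of the same coset of \(M_U\). If \(H\) has the automatic continuity property, then so does \(M\rtimes H\).
\end{lemma}

\begin{proof}
Let \(\Omega\) be the set of \(\nu\in M\) such that, for each \(U\in\cU\), the closure of \(U\nu\) contains \(\nu+M_U\). If \(W'\) is a nonempty open subset of a coset of \(M_U\), then by hypothesis \(UW'\) meets that coset in a dense open set. Letting \(U\), the coset, and \(W'\) vary over countable families, we see that \(\Omega\) is comeager.

Fix \(\nu\in\Omega\) and \(U\in\cU\). We first claim that \(U\nu\) is not meager. Suppose it were covered by countably many closed nowhere dense sets. By the Baire category theorem in \(U\), one of these sets would contain \(hU'\nu\) for some \(h\in U\) and \(U'\in\cU\). This is impossible, as \(U'\nu\) is somewhere dense.

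Next, given a nonempty open set \(W\subseteq\nu+M_U\), choose \(h\in U\) with \(h\nu\in W\), and then choose \(U'\subseteq U\) in \(\cU\) with \(hU'\nu\subseteq W\). By the claim applied to \(U'\), the set \(U\nu\cap W\) is not meager. Being analytic, \(U\nu\) has the Baire property, so it is comeager in \(\nu+M_U\). It follows that any two points of \(\Omega\) in the same coset of \(M_U\) lie in the same \(U\)-orbit.

Now let \((\mu_i)\) be null in \(M\), and choose \(\nu\in\Omega\) with \(\nu+\mu_i\in\Omega\) for all \(i\). For each \(U\in\cU\) we have \(\nu+\mu_i\in U\nu\) once \(i\) is large. Hence there is a null sequence \((h_i)\) in \(H\) with \(h_i\nu=\nu+\mu_i\) for large \(i\). In \(M\rtimes H\), this says that \(\mu_i\) is the commutator of \(h_i\) with the fixed element \(\nu\). Thus any homomorphism on \(M\rtimes H\) that is continuous on \(H\) is continuous on \(M\), and therefore on \(M\rtimes H\).
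\end{proof}

\section{Locally finite graphs}\label{sec:graphs}

The results of the introduction are trivial for finite graphs, so let \(\Gamma\) be infinite. We abbreviate
\[
\Lambda=E_\ell,\qquad H=\Homeo(E,\Lambda),\qquad N=N(\Gamma).
\]
The topological group \(\mcg(\Gamma)\) depends only on the proper homotopy type of \(\Gamma\). By the classification of graphs \cite{ADMQ}, we may therefore take \(\Gamma\) to be a standard model \cite[Section~2]{AB}. That is, \(\Gamma\) is a rooted tree with end space \(E\), with a set \(L\) of one-edge loops attached. If the rank is finite, all loops are attached at the root. If it is infinite, there is one loop \(a_v\) at each vertex \(v\) lying on a ray from the root to a point of \(\Lambda\), and there are no other loops.

The \emph{depth} of a vertex is its distance from the root. The \emph{ball} \(B_n\) is the subgraph spanned by the vertices of depth at most \(n\), including their loops. A \emph{branch} of \(B_n\) is the closure of a component of \(\Gamma\ssm B_n\), and it meets \(B_n\) in one vertex. By convention, \(B_{-1}\) is empty and its only branch is \(\Gamma\).

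Let \(U_n\) be the set of mapping classes with a representative that is the identity on \(B_n\) and preserves each complementary component. The \(U_n\) are open subgroups that form a neighborhood basis of the identity, and the homomorphism \(\mcg(\Gamma)\to H\) is continuous and surjective \cite[Sections~2 and~4]{AB}.

\subsection{The fundamental groupoid}

For a subgraph \(D\), let \(\Pi(D)\) be the groupoid whose objects are the vertices of \(D\) and whose morphisms are the reduced edge paths in \(D\), concatenated from left to right. It is free on the edges of \(D\), which we orient once and for all. Write \(\Pi=\Pi(\Gamma)\). All endomorphisms of \(\Pi\) considered below fix every vertex.

An endomorphism \(f\) is \emph{proper} if, for each \(n\), the path \(f(e)\) is disjoint from \(B_n\) for all but finitely many edges \(e\). Let \(\cA\) be the group of automorphisms \(f\) such that \(f\) and \(f^{-1}\) are proper. We say that \(f\) is \emph{supported in} a subgraph \(D\) if it fixes the edges outside \(D\) and \(f(\Pi(D))=\Pi(D)\). It is \emph{finitely supported} if it is supported in a ball. Automorphisms supported in subgraphs with no common edge commute.

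Let \(\cA_n\leq\cA\) consist of the elements that fix the edges of \(B_n\) and satisfy \(f(\Pi(C))=\Pi(C)\) for every branch \(C\) of \(B_n\). These subgroups decrease, they have trivial intersection, and \(\cA_{-1}=\cA\).

\begin{lemma}\label{lem:conjugate}
Let \(f\in\cA\) and \(n\geq0\). The following hold for all sufficiently large \(m\).
\begin{enumerate}[(i)]
\item \(f(\Pi(B_n))\subseteq\Pi(B_m)\).
\item For each branch \(C\) of \(B_n\), the groupoid \(f(\Pi(C))\) is generated by its intersection with \(\Pi(B_m)\) and the edges of \(C\) outside \(B_m\).
\item \(f^{-1}\cA_mf\subseteq\cA_n\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. Choose \(k\geq n\) so that \(f^{-1}(e)\) is disjoint from \(B_n\) for every edge \(e\) outside \(B_k\). If such an edge lies in \(C\), then so does \(f^{-1}(e)\), which has the same endpoints. Thus \(f(\Pi(C))\) contains every edge of \(C\) outside \(B_k\). On the other hand, for all but finitely many edges \(e\) of \(C\), the path \(f(e)\) is a product of these edges and their inverses. Part (ii) holds as soon as \(m\geq k\) and \(B_m\) contains \(f(e)\) for the exceptional edges. By (i) and (ii), an element of \(\cA_m\) fixes \(f(\Pi(B_n))\) pointwise and preserves each \(f(\Pi(C))\), which gives (iii).
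\end{proof}

By (iii), the \(\cA_n\) form a neighborhood basis of the identity for a group topology on \(\cA\). We will often form infinite products in this topology.

\begin{lemma}\label{lem:products}
If \((f_k)\) is a null sequence of pairwise commuting elements of \(\cA\), then \(\prod_kf_k\) converges in \(\cA\).
\end{lemma}

\begin{proof}
Each edge is fixed by all but finitely many \(f_k\). The partial products of \((f_k)\) and of \((f_k^{-1})\) therefore stabilize on each edge, and they define mutually inverse automorphisms \(f\) and \(f^{-1}\). Given \(n\), choose \(j\) with \(f_k\in\cA_{n+1}\) for \(k>j\). Then \(f=tf_1\cdots f_j\), where \(t\) fixes the edges of \(B_{n+1}\) and preserves its branches. For all but finitely many \(e\), the path \(f_1\cdots f_j(e)\) is disjoint from \(B_{n+1}\), and then \(f(e)\) is disjoint from \(B_n\). Hence \(f\) is proper, as is \(f^{-1}\). Finally \(t\in\cA_{n+1}\), so the partial products converge to \(f\).
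\end{proof}

A proper endomorphism \(f\) is realized by a proper map of \(\Gamma\) that fixes the vertices and sends each edge \(e\) to the path \(f(e)\). Any two proper maps that fix the vertices and induce \(f\) are properly homotopic, because a path can be tightened within its image. We obtain a homomorphism \(q\colon\cA\to\pmcg(\Gamma)\).

\begin{lemma}\label{lem:lift}
The homomorphism \(q\) is surjective, and \(q(\cA_n)=U_n\cap\pmcg(\Gamma)\) for all \(n\geq0\). In particular, \(q\) is continuous, and every null sequence in \(\pmcg(\Gamma)\) lifts to a null sequence in \(\cA\).
\end{lemma}

\begin{proof}
The inclusion \(q(\cA_n)\subseteq U_n\) is clear. Let \(\phi\) be a proper homotopy equivalence that fixes every end. For each vertex \(v\), choose a shortest path from \(\phi(v)\) to \(v\). Since \(\phi\) is proper and fixes the ends, only finitely many of these paths meet any given ball. Moving the images of the vertices along them, we properly homotope \(\phi\) to a map that fixes the vertices. This map induces a proper endomorphism \(f\) of \(\Pi\), which is bijective because \(\phi\) is a homotopy equivalence.

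In the same way, a proper homotopy inverse of \(\phi\) gives a proper endomorphism \(f'\). Let \(\eta_v\) be the closed path traced by \(v\) during a proper homotopy from the identity to the map realizing \(f'f\). Then \(f'f(\gamma)=\eta_v^{-1}\gamma\eta_w\) for each path \(\gamma\) from \(v\) to \(w\). Only finitely many \(\eta_v\) meet any given ball, so \(f'f\) has the proper inverse \(\gamma\mapsto\eta_v\gamma\eta_w^{-1}\). Hence \(f^{-1}=(f'f)^{-1}f'\) is proper. Thus \(f\in\cA\) and \(q(f)=[\phi]\).

If \(\phi\) is the identity on \(B_n\) and preserves the complementary components, then \(f\) fixes the edges of \(B_n\) and maps \(\Pi(C)\) into itself for each branch \(C\). It then commutes with the retraction \(\Pi\to\Pi(C)\) that collapses all edges outside \(C\). As \(f\) is surjective, \(f(\Pi(C))=\Pi(C)\), and so \(f\in\cA_n\).
\end{proof}

A morphism of \(\Pi\) is determined by its endpoints and by the element of the free group \(F(L)\) obtained by deleting its tree edges. This identifies the automorphisms of \(\Pi\) that fix all tree edges with \(\Aut(F(L))\). For \(S\subseteq L\), we regard \(\Aut(F(S))\) and its subgroup \(\Sym(S)\) as subgroups of \(\Aut(F(L))\). Their elements are supported in any connected subgraph containing \(S\), and disjoint sets \(S\) give commuting subgroups.

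Suppose that \(S\) is a sequence of loops converging to an end. For each \(n\), all but finitely many loops of \(S\) lie in a single branch of \(B_n\). It follows that \(\Sym(S)\) is contained in \(\cA\) and that the inclusion is continuous.

\subsection{Flux}

Let \(M\) be the group of finitely additive functions \(\mu\) from the clopen subsets of \(\Lambda\) to \(\Z\) that satisfy \(\mu(\Lambda)=0\). We call its elements \emph{measures}. With the topology of pointwise convergence, \(M\) is a Polish group, and \(H\) acts on it continuously by pushforward. Write \(\delta_x\) for the unit mass at \(x\). If the rank is finite, then \(M=0\).

Suppose that the rank is infinite. For each loop \(a_v\), choose a point \(\xi_v\in\Lambda\) whose ray from the root passes through \(v\). The loops form a basis of \(V=\HH_1(\Gamma;\Q)\). For a clopen set \(A\subseteq\Lambda\), let \(V_A\) be the span of the loops \(a_v\) with \(\xi_v\in A\).

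Two subspaces \(W,W'\subseteq V\) are \emph{commensurable} if their intersection has finite codimension in both. In that case we put
\[
[W:W']=\dim W/(W\cap W')-\dim W'/(W\cap W').
\]
This index is additive over direct sums and satisfies \([W:W'']=[W:W']+[W':W'']\).

A representative of \(g\in\mcg(\Gamma)\) extends continuously to the end compactification, so it sends all but finitely many of the loops spanning \(V_{g^{-1}A}\) into \(V_A\). The corresponding statement holds for \(g^{-1}\). Hence we may define the \emph{flux} \(\mu_g\in M\) by
\[
\mu_g(A)=[g_*V_{g^{-1}A}:V_A].
\]
The properties of the index give \(\mu_{gh}=\mu_g+g\mu_h\). Thus
\[
\Phi\colon\mcg(\Gamma)\to M\rtimes H,\qquad g\mapsto(\mu_g,g|_E),
\]
is a homomorphism. In finite rank, we define \(\Phi\) by taking \(\mu_g=0\).

If \(C\) is a branch of a ball and \(A\) is the set of points of \(\Lambda\) that are ends of \(C\), then \(V_A\) is commensurable with \(\HH_1(C;\Q)\). When \(gA=A\), it follows that
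\begin{equation}\label{eq:flux}
\mu_g(A)=[g_*\HH_1(C;\Q):\HH_1(C;\Q)].
\end{equation}
In particular, the flux of an element of \(U_n\) vanishes on the ends of each branch of \(B_n\), so \(\Phi\) is continuous.

Let \(\cN=q^{-1}(N)\), a closed subgroup of \(\cA\). The restriction of the next proposition to the pure group is due to Domat--Hoganson--Kwak \cite[Theorem~B]{DHK2}. We give a proof in the form that we will use.

\begin{proposition}\label{prop:flux}
The homomorphism \(\Phi\) is surjective with kernel \(N\), so it induces an isomorphism of topological groups \(\mcg(\Gamma)/N\cong M\rtimes H\). The finitely supported elements are dense in \(\cN\).
\end{proposition}

\begin{proof}
A compactly supported class \(g\) is pure and fixes all but finitely many loops. The fixed loops in \(V_A\) span a subspace of the same finite codimension in \(V_A\) and in \(g_*V_A\), so \(\mu_g=0\). By continuity, \(N\subseteq\ker\Phi\).

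Now let \(f\in\cA\) be such that \(q(f)\) has zero flux, and let \(n\geq0\). We will find a finitely supported \(u\) with \(u^{-1}f\in\cA_n\). This gives both \(\ker\Phi\subseteq N\) and the density statement.

Take \(m\) as in Lemma~\ref{lem:conjugate}, and let \(r\colon\Pi\to\Pi(B_m)\) be the retraction that collapses the branches of \(B_m\). For each branch \(C\) of \(B_n\), put
\[
P_C=f(\Pi(C)),\qquad P'_C=P_C\cap\Pi(B_m).
\]
By Lemma~\ref{lem:conjugate}(ii), \(r\) retracts \(P_C\) onto \(P'_C\). Hence \(P'_C\) is a connected groupoid with the same objects as \(\Pi(C\cap B_m)\). Its vertex group is free and is a retract of a vertex group of \(P_C\), so its homology injects into \(V\). Moreover, \(f_*\HH_1(C;\Q)\) is the direct sum of this homology and the span of the loops of \(C\) outside \(B_m\). By \eqref{eq:flux}, the vertex group of \(P'_C\) has the same rank as \(\pi_1(C\cap B_m)\). There is therefore an isomorphism \(u_C\colon\Pi(C\cap B_m)\to P'_C\) fixing the objects.

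Define \(u\) to be \(f\) on the edges of \(B_n\), to be \(u_C\) on the edges of \(C\cap B_m\), and to be the identity on the edges outside \(B_m\). The groupoids \(f(\Pi(B_n))\) and \(P_C\) generate \(\Pi\). Applying \(r\), we see that \(u\) maps \(\Pi(B_m)\) onto itself. Finitely generated free groups are Hopfian, so \(u\) is an automorphism supported in \(B_m\). It agrees with \(f\) on \(B_n\) and satisfies \(u(\Pi(C))=P_C\). Thus \(u^{-1}f\in\cA_n\).

For surjectivity, it is enough to realize each \(\mu\in M\) as the flux of a pure class, and we may assume that the rank is infinite. Let \(v\) range over the vertices that carry a loop, other than the root. Let \(v'\) be the parent of \(v\), and let \(\Lambda_v\) be the set of points of \(\Lambda\) whose ray passes through \(v\). Then
\[
\mu=\sum_v\mu(\Lambda_v)\,(\delta_{\xi_v}-\delta_{\xi_{v'}}),
\]
since the sum over depths at most \(n\) telescopes to the sum of \(\mu(\Lambda_v)\delta_{\xi_v}\) over depth exactly \(n\).

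For each \(v\), choose an infinite set of loops on the ray from \(v'\) to \(\xi_v\), and another on the ray from \(v'\) to \(\xi_{v'}\). As there are only countably many choices to make, all these sets can be taken pairwise disjoint. Arrange the two sets for \(v\) as the negative and nonnegative halves of a bi-infinite sequence. The shift \(\pi_v\) along this sequence belongs to \(\cA\) and has flux \(\delta_{\xi_v}-\delta_{\xi_{v'}}\). By Lemma~\ref{lem:products}, the product \(\prod_v\pi_v^{\mu(\Lambda_v)}\) converges, and its flux is \(\mu\).

Finally, a continuous surjective homomorphism between Polish groups is open, which gives the topological isomorphism.
\end{proof}

\section{Compactly supported mapping classes}\label{sec:compact}

In this section we prove Theorem~\ref{thm:factor}. Until its proof is complete, \(\Gamma\) has infinite rank. We first cut all the terms of a null sequence along a common family of shells, leaving wide gaps between shells of the same parity.

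\begin{lemma}\label{lem:fragment}
Let \((f_i)\) be a null sequence in \(\cN\). There exist integers \(-1\leq r_m<s_m\) and elements \(t_{i,m}\in\cA_{r_m}\) supported in \(B_{s_m}\), for \(m\geq0\), such that
\begin{enumerate}[(i)]
\item \(r_{m+2}-s_m\) exceeds the number of edges of \(B_{s_m}\),
\item for each \(m\), only finitely many \(t_{i,m}\) are nontrivial, and
\item \(f_i=\bigl(\prod_{m\text{ odd}}t_{i,m}\bigr)\bigl(\prod_{m\text{ even}}t_{i,m}\bigr)\) for every \(i\).
\end{enumerate}
\end{lemma}

\begin{proof}
We construct integers \(0=n_0<n_1<\cdots\) and finitely supported elements \(u_{i,j}\in f_i\cA_{n_j}\). Given \(n_j\), take \(u_{i,j}=1\) whenever \(f_i\in\cA_{n_j}\). For the finitely many remaining \(i\), obtain \(u_{i,j}\) from Proposition~\ref{prop:flux}. Then choose \(n_{j+1}\) so large that \(n_{j+1}-n_j\) exceeds the number of edges of \(B_{n_j}\) and, for all \(i\),
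\[
u_{i,j}\text{ is supported in }B_{n_{j+1}}\qquad\text{and}\qquad f_i\cA_{n_{j+1}}f_i^{-1}\subseteq\cA_{n_j}.
\]
This is possible because both conditions are automatic when \(f_i\in\cA_{n_j}\).

Put \(n_j=-1\) for \(j<0\), and set \(r_m=n_{3m-4}\) and \(s_m=n_{3m+1}\). Then (i) holds. Put \(w_{i,-1}=1\) and \(w_{i,m}=u_{i,3m}\) for \(m\geq0\), and define
\[
t_{i,m}=\begin{cases}w_{i,m-1}^{-1}\,w_{i,m}&\text{if } m \text{ is even},\\ w_{i,m}\,w_{i,m-1}^{-1}&\text{if } m \text{ is odd}.\end{cases}
\]
These elements are supported in \(B_{s_m}\) and satisfy (ii).

For \(m\geq2\), both \(w_{i,m-1}\) and \(w_{i,m}\) lie in \(f_i\cA_{n_{3m-3}}\). Thus \(t_{i,m}\) lies in \(\cA_{n_{3m-3}}\) or in \(f_i\cA_{n_{3m-3}}f_i^{-1}\), and in either case it lies in \(\cA_{r_m}\). For \(m\leq1\) this is trivial, as \(r_m=-1\).

By (i), for fixed \(i\) the elements \(t_{i,m}\) of a given parity commute, so the products in (iii) converge. For odd \(m\) we have
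\[
w_{i,m}=(t_{i,m}\cdots t_{i,3}t_{i,1})(t_{i,0}t_{i,2}\cdots t_{i,m-1}).
\]
Letting \(m\to\infty\) gives (iii).
\end{proof}

The next lemma removes the action on the tree edges. It is essential that the conjugating element \(d\) does not depend on \(t\).

\begin{lemma}\label{lem:trees}
Let \(D\subseteq D^+\) be finite connected subgraphs such that the number of loops of \(D^+\) outside \(D\) is at least the number of tree edges of \(D\). There exists \(d\in\cA\), supported in \(D^+\), with the following property. Every \(t\in\cA\) supported in \(D\) can be written as
\[
t=h\cdot dh'd^{-1},
\]
where \(h\) and \(h'\) are supported in \(D^+\) and fix all tree edges, and where \(h=h'=1\) if \(t=1\).
\end{lemma}

\begin{proof}
Assign to the tree edges \(e\) of \(D\) distinct loops \(a(e)\) of \(D^+\) outside \(D\). Let \(p_e\) be the path in the tree from the initial vertex of \(e\) to the vertex of \(a(e)\), and put \(b_e=p_e\,a(e)\,p_e^{-1}\). Replacing each \(a(e)\) by \(b_e\) in the set of edges gives another free basis of \(\Pi\). Define \(d\) on this basis by \(d(e)=b_ee\) for the tree edges \(e\) of \(D\), and let it fix all other basis elements. It is an automorphism supported in \(D^+\).

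Given \(t\), consider the closed paths
\[
x_e=p_e^{-1}\,t(p_e),\qquad y_e=t(p_e)^{-1}\,t(e)\,e^{-1}p_e.
\]
They are based at the vertex of \(a(e)\), lie in \(D^+\), and cross no loops other than those of \(D\). Hence the assignment \(a(e)\mapsto x_e\,a(e)\,y_e\), with all other edges fixed, defines an automorphism \(h\) supported in \(D^+\). Its inverse is given by \(a(e)\mapsto x_e^{-1}a(e)y_e^{-1}\).

For each tree edge \(e\) of \(D\), we have
\[
hd(e)=p_e\,x_e\,a(e)\,y_e\,p_e^{-1}e=t(p_e)\,a(e)\,t(p_e)^{-1}\,t(e)=td(e).
\]
The other tree edges are fixed by \(h\), \(d\), and \(t\). Therefore \(h'=d^{-1}h^{-1}td\) fixes every tree edge. If \(t=1\), then every \(x_e\) and \(y_e\) is trivial, so \(h=h'=1\).
\end{proof}

It remains to handle automorphisms that fix the tree. Here we write all the terms of a sequence as commutators with one fixed element.

\begin{lemma}\label{lem:commutator}
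Let \(\cD\) be a countably infinite set. Suppose that for each \(D\in\cD\) we are given a nonempty finite set of loops \(L_D\), an infinite set of loops \(R_D\) lying on a ray, and a connected subgraph \(C_D\) containing both. Assume that the sets \(L_D\) and \(R_D\) are all pairwise disjoint, and that each ball meets only finitely many \(C_D\).

For \(i\in\N\), let \(h_i=\prod_Dh_{i,D}\), where \(h_{i,D}\in\Aut(F(L_D))\) and, for each \(D\), only finitely many \(h_{i,D}\) are nontrivial. Then there exist a continuous homomorphism \(\rho\colon S_\infty\to\cN\), an element \(c\in\cN\), and a null sequence \((\sigma_i)\) in \(S_\infty\) such that
\[
h_i=\rho(\sigma_i)^{-1}\,c\,\rho(\sigma_i)\,c^{-1}\qquad\text{for every } i.
\]
\end{lemma}

\begin{proof}
Let \(X\) be obtained from \(\cD\times\N\times\Z\) by identifying, for each \(D\), all the points \((D,i,0)\) to a single point \(o_D\). We identify \(S_\infty\) with \(\Sym(X)\).

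For each \(D\), choose a bijection from \(L_D\cup R_D\) to \(L_D\times X\) that sends \(a\in L_D\) to \((a,o_D)\). We refer to the sets of loops \(L_D\times\{x\}\) as \emph{blocks}. The loops of \(L_D\cup R_D\) converge to an end, so permuting the second coordinate defines a continuous homomorphism \(\rho_D\colon\Sym(X)\to\cA\). Its image lies in \(\cN\), since finitary permutations are dense in \(\Sym(X)\) and have finitely supported images.

The images of the various \(\rho_D\) commute. For each \(n\), all but finitely many of them lie in \(\cA_n\), because the image of \(\rho_D\) is supported in \(C_D\). Thus \(\rho=\prod_D\rho_D\) is a continuous homomorphism to \(\cN\).

Let \(c\) act on the free group on the block \(L_D\times\{(D,i,k)\}\) as a copy of \(h_{i,D}\), for all \(D\), all \(i\), and all \(k\geq1\). Let it fix all other loops. Each ball meets the convex hulls of only finitely many blocks: only finitely many \(D\) are relevant, and for fixed \(D\) the blocks other than \(L_D\) are disjoint finite sets of loops on a ray. By Lemma~\ref{lem:products}, \(c\) is a convergent product of finitely supported elements. Hence \(c\in\cN\).

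Let \(\sigma_i\) send \((D,i,k)\) to \((D,i,k+1)\) for all \(k\in\Z\) and all \(D\) with \(h_{i,D}\neq1\), and let it fix the rest of \(X\). Each point of \(X\) is moved by only finitely many \(\sigma_i\), so \((\sigma_i)\) is null.

The automorphism \(\rho(\sigma_i)^{-1}c\rho(\sigma_i)\) acts on the block \(L_D\times\{x\}\) in the way that \(c\) acts on \(L_D\times\{\sigma_ix\}\). It therefore acts as \(h_{i,D}\) on \(L_D=L_D\times\{o_D\}\), where \(c\) is the identity, and it agrees with \(c\) on all other blocks. Thus it equals \(h_ic\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Lift \((g_i)\) to a null sequence \((f_i)\) in \(\cN\), and apply Lemma~\ref{lem:fragment}. Fix a parity, let \(m\) range over the indices of that parity, and put \(t_i=\prod_mt_{i,m}\). It suffices to write \(t_i\) as a product of four terms of the required kind, with \(\cN\) in place of \(N\).

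The element \(t_{i,m}\) is a product of elements supported in the subgraphs \(D=C\cap B_{s_m}\), where \(C\) is a branch of \(B_{r_m}\). If \(D\) contains no loop, the corresponding factor is trivial. Let \(\cD\) be the set of those \(D\), over all \(m\), that do contain a loop. Then \(t_i=\prod_{D\in\cD}t_{i,D}\), where \(t_{i,D}\) is supported in \(D\), and for each \(D\) only finitely many \(t_{i,D}\) are nontrivial.

For \(D=C\cap B_{s_m}\) in \(\cD\), put
\[
C_D=C,\qquad D^+=C\cap B_{r_{m+2}-1},
\]
and let \(L_D\) be the set of loops of \(D^+\). The subgraphs \(D^+\) have no edges in common, and each ball meets only finitely many \(C_D\). Since \(D\) contains a loop, some ray in \(C\) runs from \(D\) to a point of \(\Lambda\) and has a loop at each of its vertices.

By Lemma~\ref{lem:fragment}(i), this ray supplies enough loops in \(D^+\) for Lemma~\ref{lem:trees} to apply. We obtain elements \(d_D\) and decompositions
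\[
t_{i,D}=h_{i,D}\cdot d_Dh'_{i,D}d_D^{-1},\qquad h_{i,D},\,h'_{i,D}\in\Aut(F(L_D)),
\]
in which \(h_{i,D}=h'_{i,D}=1\) whenever \(t_{i,D}=1\). Taking products over \(D\) gives \(t_i=h_i\cdot dh_i'd^{-1}\), where \(d=\prod_Dd_D\in\cN\).

The same ray also carries a loop at depth \(r_{m'}\) for each \(m'>m\) of the chosen parity. None of these loops belongs to any of the sets \(L_{D'}\). Since \(\cD\) is countable, we can select from them an infinite set \(R_D\) for each \(D\) in such a way that the \(R_D\) are pairwise disjoint. Lemma~\ref{lem:commutator} now applies to \((h_i)\) and to \((h_i')\), and it yields
\begin{equation}\label{eq:four}
t_i=\rho(\sigma_i^{-1})\cdot c\rho(\sigma_i)c^{-1}\cdot d\rho'({\sigma'_i}^{-1})d^{-1}\cdot(dc')\rho'(\sigma'_i)(dc')^{-1}.
\end{equation}
A conjugate of a continuous homomorphism by a fixed element is again a continuous homomorphism. Combining the two parities and applying \(q\) completes the proof.
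\end{proof}

\begin{corollary}\label{cor:N}
Let \(\Gamma\) be any graph.
\begin{enumerate}[(i)]
\item \(N(\Gamma)\) has the automatic continuity property.
\item Every subgroup of \(N(\Gamma)\) of index less than \(2^{\aleph_0}\) is open.
\item For every action of \(N(\Gamma)\) by isometries on a metric space, continuous or not, some open subgroup has bounded orbits.
\item If the rank is infinite, every element of \(N(\Gamma)\) is a product of four commutators in \(N(\Gamma)\).
\end{enumerate}
\end{corollary}

\begin{proof}
If the rank is finite, then \(\cA_0\) is trivial and \(N\) is discrete, so there is nothing to prove. Otherwise, factor a null sequence \((g_i)\) as in Theorem~\ref{thm:factor}, and apply Theorem~\ref{thm:sym} to each \(\rho_k\).

If \(\varphi\) is a homomorphism to a separable group, then each \(\varphi\rho_k\) is continuous, so \(\varphi(g_i)\to1\). This proves (i). If \(K\) has index less than \(2^{\aleph_0}\), then each \(\rho_k^{-1}(K)\) is open, so \(g_i\in K\) for large \(i\). This proves (ii).

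Given an isometric action and a base point, each \(\rho_k(S_\infty)\) moves the base point a bounded distance. The displacement is thus bounded along every null sequence, and hence on some \(U_n\cap N\). This proves (iii). Finally, any element is the first term of a null sequence, and \eqref{eq:four} is a product of two commutators. This proves (iv).
\end{proof}

\section{Ends}\label{sec:ends}

By Corollary~\ref{cor:N}(i), Proposition~\ref{prop:flux}, and Lemma~\ref{lem:extension}, the group \(\mcg(\Gamma)\) has the automatic continuity property if and only if \(M\rtimes H\) does. We now determine when this happens.

A \emph{partition} will mean a finite partition of \(E\) into clopen sets, called its \emph{cells}. There are only countably many partitions. For a partition \(\cP\), let \(H_\cP\leq H\) be the subgroup preserving each cell, and let \(M_\cP\leq M\) consist of the measures that vanish on \(P\cap\Lambda\) for each cell \(P\). These open subgroups form neighborhood bases of the identity in \(H\) and in \(M\).

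Suppose that a homeomorphism between clopen subsets of \(E\) respects \(\Lambda\) and sends \(x\) to a different point \(y\). Restricting it, we obtain an involution in \(H\) that exchanges \(x\) and \(y\) and is the identity outside arbitrarily small neighborhoods of these two points. We call such an involution a \emph{swap}. In particular, the \(H_\cP\)-orbits are exactly the nonempty intersections of \(H\)-orbits with cells of \(\cP\).

Let \(p\colon\Lambda\to\Lambda/H\) be the quotient map, which is open.

\begin{lemma}\label{lem:lc}
The space \(\Lambda/H\) is locally connected if and only if, for every partition \(\cP\), only finitely many clopen subsets of \(\Lambda\) are \(H_\cP\)-invariant.
\end{lemma}

\begin{proof}
The sets \(O_P=p(P\cap\Lambda)\), for \(P\subseteq E\) clopen, are compact and form a basis of open sets for \(\Lambda/H\). If \(P\) is a cell of \(\cP\), then \(P\cap\Lambda\to O_P\) is a quotient map whose fibers are \(H_\cP\)-orbits. The invariant clopen subsets of \(P\cap\Lambda\) thus correspond to the clopen subsets of \(O_P\). So the second condition says that every \(O_P\) has finitely many components.

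If this holds, these components are open, and they form a basis of connected sets. Conversely, if \(\Lambda/H\) is locally connected, then the components of \(O_P\) are open, and there are finitely many of them by compactness.
\end{proof}

The following lemma verifies the hypothesis of Lemma~\ref{lem:semidirect}.

\begin{lemma}\label{lem:transitive}
Suppose that \(H\) has the automatic continuity property and that \(\Lambda/H\) is locally connected. For each partition \(\cP\), there is a partition \(\cP''\) with the following property. Whenever \(\mu,\mu'\in M\) satisfy \(\mu'-\mu\in M_{\cP''}\) and \(\cQ\) is a partition, there exist \(\nu\in\mu+M_\cQ\) and \(h\in H_\cP\) with \(h\nu\in\mu'+M_\cQ\).
\end{lemma}

\begin{proof}
Recording the sign of the permutation induced on each finite \(H_\cP\)-orbit defines a homomorphism from \(H_\cP\) to a product of copies of \(\Z/2\). By Lemma~\ref{lem:mod2}, its kernel contains \(H_{\cP'}\) for some refinement \(\cP'\) of \(\cP\).

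We claim that if \(x\neq y\) lie in the same \(H_{\cP'}\)-orbit, then \(H_\cP x\) is infinite. Otherwise, a sufficiently small swap of \(x\) and \(y\) would belong to \(H_{\cP'}\) and act on the finite orbit \(H_\cP x\) as a transposition.

By Lemma~\ref{lem:lc}, there is a refinement \(\cP''\) of \(\cP'\) such that each \(H_{\cP'}\)-invariant clopen subset of \(\Lambda\) is a union of sets \(P\cap\Lambda\) with \(P\in\cP''\). Let \(\mu\), \(\mu'\), and \(\cQ\) be as in the statement.

Form a finite graph whose vertices are the cells of \(\cQ\) that meet \(\Lambda\), joining two distinct cells when some \(H_{\cP'}\)-orbit in \(\Lambda\) meets both. The union of the cells in a component intersects \(\Lambda\) in an \(H_{\cP'}\)-invariant clopen set, so \(\mu'-\mu\) gives it mass zero. An integer function on the vertices of a finite connected graph with sum zero is the boundary of an integral 1-chain. Together with the claim, this shows that \(\mu'-\mu\) is congruent modulo \(M_\cQ\) to an integer combination of measures \(\delta_x-\delta_y\), in each of which \(x\) and \(y\) belong to a common infinite \(H_\cP\)-orbit.

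For each orbit that occurs, choose a cell of \(\cQ\) containing infinitely many of its points. If \(z\) is one of these points, then \(\delta_x-\delta_y=(\delta_x-\delta_z)-(\delta_y-\delta_z)\). Collecting terms, we obtain distinct points \(x_1,\dots,x_s\in\Lambda\), integers \(n_k\), and cells \(Q_k\in\cQ\) such that each set \(Y_k=H_\cP x_k\cap Q_k\) is infinite and
\begin{equation}\label{eq:difference}
\mu'-\mu\equiv\sum_{k=1}^sn_k(\delta_{x_k}-\delta_{y_k})\pmod{M_\cQ}
\end{equation}
for any choice of points \(y_k\in Y_k\).

Choose \(\mu_0\in\mu+M_\cQ\) that is a finite integer combination of point masses, and let \(m_k\) be its mass at \(x_k\). Choose points \(y_k,y_k'\in Y_k\), all distinct, different from \(x_1,\dots,x_s\), and outside the support of \(\mu_0\). Put
\[
\nu=\mu_0+\sum_{k=1}^s(n_k+m_k)(\delta_{y_k}-\delta_{y_k'}).
\]
Then \(\nu\in\mu+M_\cQ\), and the mass of \(\nu\) at \(y_k\) exceeds its mass at \(x_k\) by \(n_k\).

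A product of small swaps gives \(h\in H_\cP\) that exchanges \(x_k\) and \(y_k\) for each \(k\) and fixes the other points of the support of \(\nu\). Now \(h\nu-\nu\) is the right side of \eqref{eq:difference}, so \(h\nu\in\mu'+M_\cQ\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) and (ii) hold, then \(M\rtimes H\) has the automatic continuity property by Lemmas~\ref{lem:transitive} and~\ref{lem:semidirect}. Hence so does \(\mcg(\Gamma)\).

Conversely, suppose that \(\mcg(\Gamma)\) has the property. Then so do its quotients \(M\rtimes H\) and \(H\), which gives (i). Fix a partition \(\cP\), and let \(A\) range over the \(H_\cP\)-invariant clopen subsets of \(\Lambda\). The formula
\[
(\mu,h)\mapsto\bigl(\mu(A)\bmod2\bigr)_A
\]
defines a homomorphism on the open subgroup \(M\rtimes H_\cP\). By Lemma~\ref{lem:mod2}, its kernel contains \(M_\cQ\) for some partition \(\cQ\). If \(x,y\in\Lambda\) lie in the same cell of \(\cQ\), then \(\delta_x-\delta_y\in M_\cQ\), so no \(A\) separates \(x\) from \(y\). There are therefore only finitely many sets \(A\), and (ii) follows from Lemma~\ref{lem:lc}.
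\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Bestvina--Domat--Rafi prove that if a second countable Stone space is stable relative to a family of closed subsets, then the group of homeomorphisms preserving each of these subsets has the automatic continuity property \cite[Theorem~3.1]{BDR}. Applied to \((E,\Lambda)\), this is condition (i) of Theorem~\ref{thm:main}.

For (ii), let \(x\in\Lambda\), let \(U\) be a stable neighborhood of \(x\), and let \(y\in U\cap\Lambda\) be different from \(x\). Stability and swaps produce points of \(Hy\) in every neighborhood of \(x\). Thus \(p(x)\) lies in the closure of each point of \(p(U\cap\Lambda)\), and so this open set is connected. Every smaller clopen neighborhood of \(x\) is also stable. Hence \(p(x)\) has a basis of connected neighborhoods.
\end{proof}

\subsection{Pure mapping class groups}

Proposition~\ref{prop:flux} identifies \(\pmcg(\Gamma)/N\) with \(M\), so our results apply directly to the pure group.

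\begin{proof}[Proof of Corollary~\ref{cor:pure}]
By Corollary~\ref{cor:N}(i) and Lemma~\ref{lem:extension}, the group \(\pmcg(\Gamma)\) has the automatic continuity property exactly when \(M\) does. If \(\Lambda\) is finite, then \(M\) is discrete. If \(\Lambda\) is infinite, then every \(M_\cQ\) contains a measure \(\delta_x-\delta_y\) with \(x\neq y\), and such a measure is not in \(2M\). The kernel of \(M\to M/2M\) is then not open, so \(M\) fails to have the property by Lemma~\ref{lem:mod2}.
\end{proof}

We finish with two consequences for the underlying abstract group.

\begin{corollary}
Let \(\Gamma\) be a graph of infinite rank.
\begin{enumerate}[(i)]
\item The commutator subgroup of \(\pmcg(\Gamma)\) is \(N(\Gamma)\), and its abelianization is \(M\).
\item If \(|E_\ell|=1\) and \(E\ssm E_\ell\) is discrete, then every action of \(\pmcg(\Gamma)\) by isometries on a metric space has bounded orbits.
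\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Corollary~\ref{cor:N}(iv), since \(M\) is abelian. In (ii) we have \(M=0\), so \(\pmcg(\Gamma)=N\). This group is coarsely bounded by \cite[Theorem~A]{DHK1}. By Rosendal's criterion \cite[Chapter~2]{Rosendal}, for each identity neighborhood \(U\) there are a finite set \(F\) and an integer \(k\) with \(N=(FU)^k\). It remains to take for \(U\) the open subgroup provided by Corollary~\ref{cor:N}(iii).
\end{proof}

\end{document}
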